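\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\renewcommand{\O}{\mathcal{O}}
\DeclareMathOperator{\ecc}{ecc}

\title{A Simpler Proof for Streaming Diameter and Connectivity Parameterized by Vertex Cover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Oostveen and van Leeuwen proved that, given a vertex cover of size $k$, \textsc{Diameter} and \textsc{Connectivity} can be solved on an adjacency list stream with $\O(2^kk)$ passes and $\O(k\log n)$ bits of memory, or with one pass and $\O(2^k+k\log n)$ bits. We derive both bounds from one short algorithm. It encodes each ball of the graph by two subsets of the cover, and grows a ball by taking unions. It uses no distance labels, no bound on path lengths, and no counts of twins. With small changes, the same algorithm lowers the number of passes to $\O(2^k)$ and recovers the known bounds for graphs that are close to a disjoint union of cliques.
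\end{abstract}

\section{Introduction}

A graph streaming algorithm reads the edges of an $n$-vertex graph in one or more passes, and has too little memory to store them. Even \textsc{Connectivity} is expensive in this setting: $p$ passes require $\Omega(n/p)$ bits~\cite{HRR}. Parameterized streaming, which goes back to Fafianie and Kratsch~\cite{FK} and Chitnis et al.~\cite{CCHM}, asks when such barriers give way to memory bounds of the form $f(k)\log n$ for a parameter $k$.

Oostveen and van Leeuwen~\cite{OvL} studied this question for \textsc{Diameter} and \textsc{Connectivity}. They showed that a small vertex cover helps in the Adjacency List (AL) model, where all edges at a vertex arrive together. They also showed that it does not help in the weaker edge and vertex arrival models.

\paragraph{Our Contributions}
We give a simpler proof of their main theorem.

\begin{theorem}[{\cite[Theorem~1]{OvL}}]\label{thm:main}
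Suppose that $G$ arrives as an AL stream and that a vertex cover of $G$ of size $k$ is held in memory. Then \textsc{Diameter~[$k$]} and \textsc{Connectivity~[$k$]} can be solved
\begin{enumerate}
\item[(a)] in $\O(2^kk)$ passes with $\O(k\log n)$ bits of memory, and
\item[(b)] in one pass with $\O(2^k+k\log n)$ bits of memory.
\end{enumerate}
\end{theorem}

The original proof~\cite[Section~3]{OvL}, which is the only one we know of, has four steps. It first bounds the length of simple paths. It then analyses a breadth-first search (BFS) with tentative distances, which has one update rule for cover vertices and another for the rest. Next, it runs this search from each cover vertex and from a representative of each twin class. Finally, a second algorithm stores the twin classes with truncated multiplicities and computes the distance of each pair.

We replace these steps by one observation and one recurrence. For a cover $X$, the neighbourhood of any vertex set $U$ is determined by the \emph{signature} $(U\cap X,\,N(U)\cap X)$. A BFS can therefore keep just the signature of its current ball, and update it by a single rule that treats all vertices alike. The search is short because a growing pair of subsets of $X$ can grow only $2k$ times. It also depends only on \emph{which} signatures occur among the vertices. So (a) and (b) are the same algorithm: in (a) the signatures are read from the stream, and in (b) from a table.

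Two further results follow with little work. The first saves a factor $k$ in Theorem~\ref{thm:main}(a).

\begin{theorem}\label{thm:fewer}
In the setting of Theorem~\ref{thm:main}, $\O(2^k)$ passes and $\O(k\log n)$ bits of memory suffice.
\end{theorem}

The second is the other positive result on these problems in~\cite{OvL}.

\begin{theorem}[{\cite[Theorem~4]{OvL}}]\label{thm:cliques}
Suppose that $G$ arrives as an AL stream and that a set $X$ of $k$ vertices is held in memory, where $G-X$ is a disjoint union of $\ell$ cliques. Then \textsc{Diameter~[$k,\ell$]} and \textsc{Connectivity~[$k,\ell$]} can be solved in $\O(2^kk\ell)$ passes with $\O((k+\ell)\log n)$ bits, and in one pass with $\O(2^k\ell+(k+\ell)\log n)$ bits.
\end{theorem}

\paragraph{Related work}
Several ideas are retained from~\cite{OvL}: spending one pass per BFS layer, running one search per neighbourhood class, and searching a table indexed by subsets of the cover once the stream has ended. The test for completeness by counting edges also appears there. Outside of streaming, Bringmann, Husfeldt, and Magnusson~\cite{BHM} earlier used one search per neighbourhood class to compute eccentricities parameterized by vertex cover.

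Signatures can be viewed as a Boolean factorization of the adjacency matrix through the $k$ stars centred in $X$, each taken in both directions. Traversing a graph through bicliques rather than single edges goes back to Feder and Motwani~\cite{FM}; see Ullah and Pothen~\cite{UP} for a recent analogue with cliques. Our contribution is to make such a factorization the whole state of the search. No result from these papers is used in our proofs.

\section{Preliminaries}\label{sec:prelims}

Throughout, $G=(V,E)$ is simple, undirected, and unweighted. The number $n=|V|\geq 2$ is known, vertex names take $\O(\log n)$ bits, and $k,\ell\geq 1$. Square brackets after a problem name give its parameters. In an AL stream, the edges at each vertex $v$ arrive consecutively and form the \emph{list} of $v$. The lists come in arbitrary order. Our memory bounds include all computation done after the last pass.

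We write $d(u,v)$ for the distance, which is $\infty$ between different components. The \emph{eccentricity} of $s$ is $\ecc(s)=\max_v d(s,v)$, and the \emph{diameter} is $\max_s\ecc(s)$. Since $G$ is connected exactly when its diameter is finite, it suffices to solve \textsc{Diameter}.

Let $N(v)$ be the open neighbourhood of $v$, and let $N(U)=\bigcup_{u\in U}N(u)$. Note that $N(U)$ may intersect $U$. When a source $s$ is fixed, $B_r=\{v: d(s,v)\leq r\}$ denotes its ball of radius $r$. Thus $B_0=\{s\}$ and $B_r=B_{r-1}\cup N(B_{r-1})$.

Two counters, run alongside the first pass, settle the trivial inputs. If fewer than $n$ lists are nonempty, then $G$ has an isolated vertex and the answer is $\infty$. If the lists have total length $n(n-1)$, then $G$ is complete and the answer is $1$. From now on we assume that \emph{$G$ has no isolated vertex and has diameter at least $2$}.

\section{Upper Bounds for Diameter}\label{sec:upper}

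Let $X$ be the given vertex cover. The \emph{signature} of a set $U\subseteq V$ is
\[
\sigma(U)=(U\cap X,\ N(U)\cap X),
\]
stored as $2k$ bits. We write $\sigma(v)$ for $\sigma(\{v\})$. Taking unions of pairs componentwise, we have $\sigma(U)=\bigcup_{u\in U}\sigma(u)$. We say that $(P,Q)$ \emph{touches} $(P',Q')$ if $P$ meets $Q'$ or $Q$ meets $P'$.

\begin{observation}\label{obs:touch}
A vertex $v$ lies in $N(U)$ if and only if $\sigma(v)$ touches $\sigma(U)$.
\end{observation}
\begin{proof}
An edge $uv$ with $u\in U$ has $v\in X$ or $u\in X$. An edge of the first kind exists exactly when $\{v\}\cap X$ meets $N(U)\cap X$. An edge of the second kind exists exactly when $N(v)\cap X$ meets $U\cap X$.
\end{proof}

Let $\Sigma=\{\sigma(v):v\in V\}$. Every vertex outside $X$ has a signature of the form $(\emptyset,Q)$, so $|\Sigma|\leq 2^k+k$. A \emph{scan} is a listing of the elements of $\Sigma$, in any order and possibly with repetitions. Our algorithm accesses the graph only through scans.

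\begin{lemma}\label{lem:search}
Given $\sigma(s)$ for a vertex $s$, we can compute $\max\{2,\ecc(s)\}$ with at most $2k+1$ scans and $\O(k)$ bits of memory.
\end{lemma}
\begin{proof}
Put $z_0=\sigma(s)$. In round $r=1,2,\ldots$, use one scan to compute
\[
z_r\;=\;z_{r-1}\,\cup\,\bigcup\{\tau\in\Sigma:\ \tau\text{ touches }z_{r-1}\}.
\]
If every $\tau$ in this scan touched $z_{r-1}$, return $r$. Otherwise, if $z_r=z_{r-1}$, return $\infty$. Each round but the last turns on one of the $2k$ bits, so there are at most $2k+1$ rounds. Only $r$, a flag, and three signatures are stored at any time.

We have $z_r=\sigma(B_r)$ by induction: by Observation~\ref{obs:touch}, the vertices whose signatures touch $\sigma(B_{r-1})$ form $N(B_{r-1})$, and $B_r=B_{r-1}\cup N(B_{r-1})$. Hence the first test succeeds exactly when $N(B_{r-1})=V$. A vertex $v\neq s$ lies in $N(B_{r-1})$ exactly when $d(s,v)\leq r$. The source $s$, which is not isolated, lies in it exactly when $r\geq 2$. So the first test succeeds exactly when $r\geq\max\{2,\ecc(s)\}$, and any finite answer is correct. If $\infty$ is returned, then all later rounds would repeat the current one. The first test would thus never succeed, and so $\ecc(s)=\infty$.
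\end{proof}

It remains to try all sources and to supply the scans.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Go through $\Sigma$ in lexicographic order, using one scan to find each next element. Apply Lemma~\ref{lem:search} to each element and output the largest answer. This is the diameter, as the diameter is at least $2$. We use at most $(2k+2)|\Sigma|+1=\O(2^kk)$ scans and $\O(k)$ bits.

(a) With $X$ in memory, $\sigma(v)$ can be computed while the list of $v$ goes by. Hence every pass provides a scan, using $\O(k\log n)$ bits.

(b) Store $\Sigma$ during the single pass. Keep the $k$ signatures of the vertices of $X$ in full, and for each $Q\subseteq X$ keep one bit that says whether $(\emptyset,Q)\in\Sigma$. This table has $2k^2+2^k=\O(2^k)$ bits, and reading through it provides a scan. Together with $X$, we use $\O(2^k+k\log n)$ bits.
\end{proof}

\subsection{Fewer passes}

One search takes only $\O(k)$ bits, so the memory has room for several at once.

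\begin{proof}[Proof of Theorem~\ref{thm:fewer}]
Let $t=\lceil\log_2 n\rceil$. Use one scan to find the next $t$ distinct elements of $\Sigma$ in lexicographic order (or all that remain), and let their searches share the same scans. This takes $\O(tk)=\O(k\log n)$ bits and at most $(2k+2)\lceil|\Sigma|/t\rceil+1$ passes. If $|\Sigma|\leq 2^{k/2}$, the number of passes is $\O(2^{k/2}k)$. Otherwise $t\geq\log_2|\Sigma|>k/2$, because $|\Sigma|\leq n$, and the number of passes is $\O(|\Sigma|+k)$. Both bounds are $\O(2^k)$.
\end{proof}

\subsection{Distance to $\ell$ cliques}

When $G-X$ consists of $\ell$ cliques, we give each signature one more bit per clique.

\begin{proof}[Proof of Theorem~\ref{thm:cliques}]
Add a third component to $\sigma(U)$, namely the set of cliques that meet $U$. Let two signatures also touch when their third components meet. Signatures now have $2k+\ell$ bits, and $|\Sigma|\leq 2^k\ell+k$. We run the algorithm of Theorem~\ref{thm:main} on these signatures.

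An edge with no end in $X$ lies inside a clique. So the vertices whose signatures touch $\sigma(U)$ now form $N(U)\cup(U\setminus X)$, and $z_r=\sigma(B_r)$ holds as before. For $r\geq 2$ we have $B_{r-1}\subseteq N(B_{r-1})$, so the extra term $U\setminus X$ matters only in round $1$, where it may add $s$. The search from $s$ therefore returns $\ecc(s)$ or $\max\{2,\ecc(s)\}$, and the largest answer is again the diameter.

If round $r$ is not the last, then $B_r\neq B_{r-1}$, so some shortest path has length $r$. As noted in~\cite{OvL}, this forces $r\leq 3k+1$. Indeed, three consecutive vertices outside $X$ would lie in one clique, so a shortest path has at most $k+2(k+1)$ vertices. Hence $\O(k|\Sigma|)=\O(2^kk\ell)$ scans suffice.

To identify the clique of a vertex $v\notin X$, we read the smallest vertex of $(\{v\}\cup N(v))\setminus X$ from its list. We number these at most $\ell$ names in order of first appearance, and store them in $\O(\ell\log n)$ bits. Every pass then provides a scan, using $\O((k+\ell)\log n)$ bits. For the one-pass bound, the table has one bit for each pair of a subset of $X$ and a clique. It has $2k^2$ further bits for the vertices of $X$, whose third components are empty. This is $\O(2^k\ell)$ bits in total.
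\end{proof}

\section{Conclusion}

The multi-pass and one-pass bounds for \textsc{Diameter} and \textsc{Connectivity} parameterized by vertex cover both come from a single search on the set of signatures. The search needs only that signatures are short, combine under unions, decide adjacency, and can be read from an adjacency list. We end with two questions.
\begin{itemize}
\item What is the exact trade-off between passes and memory for \textsc{Diameter~[$k$]} in the AL model?
\item Which other graph parameters admit signatures with these four properties?
\end{itemize}

\end{document}
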